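\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tabularx,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\p}{\mathfrak p}
\newcommand{\lf}{\mathfrak l}
\newcommand{\tf}{\mathfrak t}
\newcommand{\cf}{\mathfrak c}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Skew}{\mathrm{Skew}}
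\newcommand{\scal}{\mathrm{scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\cmin}{\mathrm{cox}_{\min}}
\newcommand{\cmax}{\mathrm{cox}_{\max}}

\begin{document}

\title[Invariant Einstein connections with skew-torsion]{Invariant Einstein connections with skew-torsion\\ on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple Lie group, $H$ a compact subgroup and $\g=\h\oplus\m$ the standard reductive decomposition. We ask when $G/H$ carries an invariant metric connection with totally skew-symmetric torsion which satisfies the Einstein equation. We prove that only large symmetric orbits can obstruct it: such connections exist whenever every nonzero invariant subspace $\s\subset\m$ with $[\s,\s]\subset\h$ satisfies $\dim[\s,\m]_\m>2\dim\s$. The constant $2$ is optimal. For compact $G$ we also obtain solutions with Einstein constant zero, either when all these subspaces are abelian or when the Casimir operator of the isotropy representation is small. In the latter case the whole Ricci tensor vanishes. As a consequence, once $\h$ is given, every space $G/H$ with $G$ compact, simple and of large enough rank carries an invariant Ricci-flat connection with skew-torsion.
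\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a general existence theory for Einstein connections with skew-torsion on homogeneous spaces of semisimple Lie groups. We begin by recalling the problem and its torsion-free counterpart.

A metric connection $\nabla$ on a Riemannian manifold $(M,g)$ has the same geodesics as the Levi-Civita connection exactly when its torsion is a $3$-form $T$. Agricola and Ferreira \cite{AF} call $(M,g,\nabla)$ \emph{Einstein with skew-torsion} if moreover
\begin{equation}\label{einstein}
\Sym(\Ric^\nabla)=\lambda\, g .
\end{equation}
Draper, Garv\'{\i}n and Palomo \cite{DGP} took this equation as an answer to Thom's question on the best geometric structure of a manifold, and studied it for invariant connections by means of Nomizu's theorem \cite{No}. They found that the round sphere $\SU(n+1)/\SU(n)$ has invariant solutions with $T\neq0$ only in dimensions $3$ and $7$. Berger spheres were treated in \cite{DGP2}, and homogeneous $3$-Sasakian manifolds in \cite{DOP}. Lie groups and isotropy irreducible spaces were studied by Chrysikos \cite{Ch} and by Chrysikos, Gustad and Winther \cite{CGW}. Ricci-flat examples with harmonic torsion, which require $b_3(M)\ne0$, are due to Podest\`a and Raffero \cite{PR} and to Lauret and Will \cite{LW}. These works deal with particular families, where the equations can be written down and solved. To our knowledge, no existence criterion for an arbitrary isotropy group was available.

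Without torsion, homogeneous solutions are subject to strong restrictions. Many compact simply connected homogeneous spaces have no invariant Einstein metric \cite{WZ,Bo}, and the general existence theorems depend on the whole system of subgroups lying between $H$ and $G$ \cite{WZ,BWZ}. Homogeneous Ricci-flat metrics are flat \cite{AK}, and homogeneous Einstein manifolds of negative scalar curvature are diffeomorphic to a Euclidean space \cite{BL}. This leads to our first question.
\begin{quote}
{\it Which homogeneous spaces carry an invariant metric and an invariant connection which are Einstein with skew-torsion?}
\end{quote}

Let $G$ be semisimple, $H$ compact, and let $\m$ be the orthogonal complement of $\h$ for the Killing form. We call a nonzero invariant subspace $\s\subset\m$ \emph{symmetric} if $[\s,\s]\subset\h$. It is then tangent to an orbit which is a symmetric space. Our main result, Theorem~\ref{main}, states that solutions of \eqref{einstein} with $T\ne0$ exist as soon as
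\begin{equation}\label{star}
\dim\,[\s,\m]_\m>2\dim\s\qquad\text{for every symmetric subspace }\s\subset\m .\tag{$*$}
\end{equation}
Nothing is assumed on the number or the multiplicities of the isotropy summands, or on the other intermediate subgroups, and $G$ need not be compact. Condition \eqref{star} can fail only if $H$ is large: it holds whenever the Coxeter numbers of the simple factors of $\g^{\C}$ all exceed $4c+6$, where $c$ is the largest Coxeter number of a simple factor of $\h$ (Corollary~\ref{corcox}). The constant $2$ is optimal. The spaces $\SO(2a)/\SO(a)\UU(1)$, $a\ge5$, have no invariant solution at all, and for them the ratio of the two dimensions in \eqref{star} is $2a/(a+2)$ (Theorem~\ref{sharp}).

The solutions of Theorem~\ref{main} have $\lambda<0$. In view of the Ricci-flat connections on $\mathbb S^7$ found in \cite{DGP}, a second question is natural.
\begin{quote}
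{\it Are homogeneous Ricci-flat connections with skew-torsion exceptional?}
\end{quote}

They are not. If $G$ is compact and all symmetric subspaces are abelian, then \eqref{einstein} has invariant solutions with $\lambda=0$, and also with $\lambda$ of either sign (Theorem~\ref{flat1}). This applies, for instance, to the space $\SU(4)/\SU(2)$ of Wang and Ziller, which has no invariant Einstein metric. If instead the Casimir operator of the isotropy representation is small, we solve the stronger equation $\Ric^\nabla=0$, skew-symmetric part included (Theorem~\ref{flat2}). Hence, for a given Lie algebra $\h$, the spaces $G/H$ with $G$ compact and simple which have no invariant Ricci-flat connection with skew-torsion involve only finitely many Lie algebras $\g$ (Corollary~\ref{corflat}).

Condition \eqref{star} is not necessary, as irreducible symmetric spaces show, and we do not decide the existence problem for all the spaces which violate it.

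Our approach is variational, in the spirit of \cite{WZ,BWZ}. The functional is the usual action of a metric and a $3$-form \cite{GS}, evaluated on the canonical $3$-form of $G/H$, which is in general not closed. This functional need not be bounded above, and the main task is to find a local maximum. To do so we rescale a degenerating sequence of metrics and test its limit against one-parameter subgroups. This idea comes from geometric invariant theory \cite{KN}, and it is familiar in homogeneous geometry from the work of Lauret \cite{La}. The analysis at infinity in Theorem~\ref{flat1} is akin to that of the prescribed Ricci curvature functional in \cite{PZ}.

Section~2 fixes the notation and the variational setting. Section~3 describes symmetric subspaces and contains two estimates in terms of Coxeter numbers. The main theorem is proved in Section~4 and the results on Ricci-flat connections in Section~5. Section~6 gives the spaces without solutions, and an appendix collects the results in a table.

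\section{Preliminaries}

Let $T$ be a $3$-form on $(M,g)$ and let $\nabla=\nabla^g+\frac12T$ be the metric connection with torsion $T$. For a $g$-orthonormal frame $\{u_j\}$ put
$$
S_T(X,Y)=\sum_{j,k}T(X,u_j,u_k)\,T(Y,u_j,u_k),\qquad |T|_g^2=\frac16\sum_{i,j,k}T(u_i,u_j,u_k)^2 .
$$
The Ricci tensor of $\nabla$ is given by (see \cite{AF})
\begin{equation}\label{ricci}
\Ric^\nabla=\Ric^g-\tfrac14S_T-\tfrac12\delta T ,
\end{equation}
and the last term is its skew-symmetric part. Multiplying $g$ and $T$ by the same positive constant does not change $\nabla$.

Throughout the paper, $G$ is a connected semisimple Lie group with finite centre, $H$ is a compact subgroup, and $M=G/H$ has dimension $n\ge1$. Let $B$ be the Killing form of $\g$. Let $\theta$ be the Cartan involution of a maximal compact subgroup containing $H$, so that $\theta=\mathrm{id}$ if $G$ is compact. Then $Q=-B(\cdot,\theta\,\cdot)$ is an inner product, and $\m=\h^\perp$ is a reductive complement. The subscripts $\h$ and $\m$ denote projections. The $G$-invariant tensors on $M$ are identified with the $\Ad(H)$-invariant tensors on $\m$. One of them is the \emph{canonical $3$-form}
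$$
\tau(X,Y,Z)=-B([X,Y],Z).
$$

We fix a compact group $\Gamma$ of automorphisms of $\g$ which contains $\Ad(H)$ and $\theta$, commutes with $\theta$ and preserves $\h$. A subspace, tensor or endomorphism of $\m$ is called \emph{invariant} if it is $\Gamma$-invariant. The basic choice is the group generated by $\Ad(H)$ and $\theta$. A larger $\Gamma$ makes our hypotheses easier to satisfy.

Let $\MM$ be the set of invariant inner products on $\m$. We use $Q$ to view $g\in\MM$ as a positive endomorphism, and we choose a $Q$-orthonormal basis $\{e_i\}$ of $\m$ with
$$
ge_i=x_ie_i,\qquad \theta e_i=\sigma_ie_i,\quad \sigma_i=\pm1 .
$$
Set $c_{ijk}=\tau(e_i,e_j,e_k)$. These numbers are skew-symmetric in the three indices and bounded independently of $g$. By \cite[7.39]{Be},
\begin{equation}\label{scal}
\scal(g)=\frac12\sum_i\frac{\sigma_i}{x_i}-N(g),\qquad N(g)=\frac14\sum_{i,j,k}c_{ijk}^2\frac{x_k}{x_ix_j},\qquad |\tau|_g^2=\frac16\sum_{i,j,k}\frac{c_{ijk}^2}{x_ix_jx_k}.
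\end{equation}
Here $4N(g)$ is the squared $g$-norm of the bracket $[\ ,\ ]_\m$. Since $\ad\,\h$ preserves the eigenspaces of $g$,
\begin{equation}\label{hpart}
[e_i,e_j]_\h=0\qquad\text{whenever }x_i\ne x_j .
\end{equation}

If $G$ is compact, the \emph{Casimir operator} of the isotropy representation is $C=-\sum_a(\ad z_a)^2|_\m$, where $\{z_a\}$ is a $Q$-orthonormal basis of $\h$. It is nonnegative and commutes with every invariant endomorphism, so we may assume that $Ce_i=\kappa_ie_i$. Splitting the trace which defines $B$ along $\h\oplus\m$ gives
\begin{equation}\label{casimir}
\sum_{j,k}\tau(X,e_j,e_k)\,\tau(Y,e_j,e_k)=Q\big((1-2C)X,Y\big).
\end{equation}

\begin{lemma}\label{variational}
Let $t,\lambda\in\R$, and let $g$ be a critical point on $\MM$ of the function
$$
\scal(g)-\tfrac{t^2}{2}|\tau|_g^2+\lambda\log\det g .
$$
Then the metric connection with torsion $t\tau$ satisfies $\Sym(\Ric^\nabla)=\lambda g$.
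\end{lemma}

\begin{proof}
Since $G$ and $H$ are unimodular, $G$-invariant vector fields on $M$ have zero divergence. So the derivative of $\scal$ in an invariant direction $k$ is $-\langle\Ric^g,k\rangle_g$. The derivatives of $|\tau|_g^2$ and of $\log\det g$ are $-\frac12\langle S_\tau,k\rangle_g$ and $\langle g,k\rangle_g$. Hence $\Ric^g-\frac14S_{t\tau}-\lambda g$ is orthogonal to all invariant symmetric tensors. Being itself invariant, it vanishes.
\end{proof}

\begin{remark}\label{dual}
Let $\g=\mathfrak k\oplus\mathfrak q$ be the decomposition given by $\theta$. The compact dual $\mathfrak k\oplus\mathbf i\mathfrak q$ contains $\h$ and is acted on by $\Gamma$. The map $X+Y\mapsto X+\mathbf iY$ identifies the invariant subspaces and inner products of the two algebras, and it changes the structure constants only by signs. Therefore $N$, $|\tau|^2$ and condition \eqref{star} are the same for $\g$ and for its compact dual.
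\end{remark}

\begin{remark}\label{skewpart}
The $2$-form $\delta\tau$ is invariant. So if $\m$ has no nonzero invariant skew-symmetric bilinear form, the connections of Lemma~\ref{variational} satisfy $\Ric^\nabla=\lambda g$.
\end{remark}

We shall often work with a sequence $g_\nu\in\MM$, omitting the index $\nu$ from $e_i$, $x_i$ and $c_{ijk}$. After passing to a subsequence, we always assume that the $e_i$ converge to an orthonormal basis $\hat e_i$, with structure constants $\hat c_{ijk}$, and that the finitely many positive quantities under discussion converge in $[0,\infty]$. Suppose that a set of indices $I$ is defined by the order of magnitude of $x_i$. For large $\nu$, the span of $\{e_i\}_{i\in I}$ is then a sum of eigenspaces of $g_\nu$. Hence it is invariant, and so is its limit, the span of $\{\hat e_i\}_{i\in I}$.

\section{Symmetric subspaces}

\begin{definition}
A \emph{symmetric subspace} is a nonzero invariant subspace $\s\subset\m$ such that $[\s,\s]\subset\h$. We write $\p(\s)=[\s,\m]_\m$ for the span of the vectors $[X,Y]_\m$ with $X\in\s$ and $Y\in\m$.
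\end{definition}

\begin{lemma}\label{geometry}
Let $G$ be compact and $\s$ a symmetric subspace. Then $\lf_0=[\s,\s]$ is an ideal of $\h$, the space $\lf=\lf_0\oplus\s$ is a subalgebra, $(\lf,\lf_0)$ is a symmetric pair, and $\p(\s)=[\lf,\lf^\perp]$. Moreover, $\s$ is abelian if and only if $[\h,\s]=0$.
\end{lemma}

\begin{proof}
The first three assertions follow from $[\h,\s]\subset\s$. The identity $Q([Z,X],Y)=Q(Z,[X,Y])$ shows that the centralizer of $\s$ in $\h$ is $\h'=\h\cap\lf_0^\perp$, which gives the last assertion. Now $\lf^\perp=\h'\oplus(\m\cap\s^\perp)$, and $[\s,\m\cap\s^\perp]$ is orthogonal to $\h$. Thus $[\s,\lf^\perp]=\p(\s)$. Since $\s$ generates $\lf$ and $\lf^\perp$ is an $\lf$-module, $[\s,\lf^\perp]=[\lf,\lf^\perp]$.
\end{proof}

So $\p(\s)$ is the orthogonal complement of the normalizer of $\lf$. If $L$ is the connected subgroup with Lie algebra $\lf$, condition \eqref{star} says that the symmetric orbit $L/(L\cap H)$ has less than half the dimension of $G/N_G(L)$.

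Recall that an irreducible root system of rank $r$ and Coxeter number $c$ has $rc$ roots, and that its highest root has height $c-1$ \cite[Ch.~VI, \S1.11]{Bou}. Let $\cmin(\g)$ be the smallest Coxeter number of a simple factor of $\g^\C$. Let $\cmax(\h)$ be the largest Coxeter number of a simple factor of $\h$, or $0$ if $\h$ is abelian.

\begin{proposition}\label{cox}
If $\cmin(\g)>4\,\cmax(\h)+6$, then \eqref{star} holds.
\end{proposition}

\begin{proof}
By Remark~\ref{dual} we may assume that $G$ is compact. Put $c=\cmax(\h)$, and let $\s$, $\lf_0$ and $\lf$ be as in Lemma~\ref{geometry}. Let $\tf$ be a maximal abelian subalgebra of $\lf$ and $r=\dim\tf\geq 1$.

The ideal $\lf_0$ of $\h$ has rank at most $r$, so $\dim\lf_0\le r(c+1)$. For generic $X\in\s$ the kernel of $\ad X\colon\s\to\lf_0$ is abelian \cite[Ch.~V, Lemma~6.3]{He}, so $\dim\s\le\dim\lf_0+r$. Thus
$$
\dim\s\le r(c+2),\qquad \dim[\tf,\lf]=\dim\lf-r\le2r(c+1).
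$$

Consider a simple factor of $\g$, of rank $R'$ and Coxeter number $c'$, and let $r'$ be the dimension of the projection of $\tf$ to it. The roots of this factor which vanish on $\tf$ form a parabolic subsystem of rank at most $R'-r'$. Comparing heights, we see that its components have Coxeter number at most $c'$. So at least $r'c'$ roots do not vanish on $\tf$. The numbers $r'$ add up to at least $r$, whence $\dim[\tf,\g]\ge r\,\cmin(\g)$.

By Lemma~\ref{geometry} we have $[\tf,\g]\subset[\tf,\lf]\oplus\p(\s)$. Therefore
$$
\dim\p(\s)-2\dim\s\ \ge\ r\big(\cmin(\g)-4c-6\big)>0 .\qedhere
$$
\end{proof}

\begin{proposition}\label{casbound}
If $G$ is compact, the eigenvalues of $C$ are at most $2(\cmax(\h)+1)/\cmin(\g)$.
\end{proposition}

\begin{proof}
On an irreducible $\h$-submodule of $\m^\C$ with highest weight $\omega$, the operator $C$ acts by $|\omega|^2+\sum_{\beta>0}\langle\omega,\beta\rangle$. Here $\beta$ runs over the positive roots of $\h$ and the products are induced by $Q$. Since $2\langle\omega,\beta\rangle/|\beta|^2$ is a nonnegative integer,
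$$
\sum_{\beta>0}\langle\omega,\beta\rangle\le\sum_{\beta>0}\frac{2\langle\omega,\beta\rangle^2}{|\beta|^2}=\sum_{\beta}\frac{\langle\omega,\beta\rangle^2}{|\beta|^2}\le\cmax(\h)\,|\omega|^2 .
$$
For the last step, note that on each simple factor the quadratic form in question is invariant under the Weyl group, and that its trace is the number of roots. Finally, $\omega$ is zero or the restriction of a root of $\g$. For the Killing form, a long root has squared length $1/h^\vee$, and the dual Coxeter number $h^\vee$ is at least half the Coxeter number. So $|\omega|^2\le2/\cmin(\g)$.
\end{proof}

\section{Einstein connections of negative scalar curvature}

In this section we assume \eqref{star}. For $\eps>0$ consider the function
$$
W_\eps(g)=|\tau|_g^2+\eps N(g)+\log\det g,\qquad g\in\MM .
$$
It differs from $-(\eps\,\scal-|\tau|^2-\log\det)$ by the term $\frac\eps2\sum\sigma_i/x_i$. We will show that this term is negligible near the minimum of $W_\eps$.

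\subsection{Almost minimizing sequences}

By Remark~\ref{dual}, in this subsection we may assume that $G$ is compact. The smallest and largest eigenvalues of $g$ are denoted by $x_{\min}$ and $x_{\max}$.

\begin{lemma}\label{proper}
The sublevel sets of $W_\eps$ are compact.
\end{lemma}

\begin{proof}
If the kernel $\{X\in\m:[X,\m]_\m=0\}$ of $\tau$ were nonzero, it would be a symmetric subspace with $\p=0$, against \eqref{star}. So there is $c_0>0$ such that $\sum_{j,k}c_{ijk}^2\ge c_0$ for all $i$ and all $g$. Since $x_k/x_j+x_j/x_k\ge2$, we get $N(g)\ge c_0/(4x_{\min})$. Hence
$$
W_\eps(g)\ge\frac{\eps c_0}{4x_{\min}}+(n-1)\log x_{\min}+\log x_{\max}.
$$
On a sublevel set, this bounds first $x_{\min}$ from below and then $x_{\max}$ from above.
\end{proof}

We call a sequence $(\eps_\nu,g_\nu)$ \emph{almost minimizing} if $\eps_\nu\to0$ and there is a constant $K$ such that $W_{\eps_\nu}(g_\nu)\le\min W_{\eps_\nu}+K$ for all $\nu$. To such a sequence we attach the rescaled tensors
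$$
\tau_\nu(X,Y,Z)=\tau(g^{-1/2}X,g^{-1/2}Y,g^{-1/2}Z),\qquad \mu_\nu(X,Y)=\sqrt\eps\,g^{1/2}[g^{-1/2}X,g^{-1/2}Y]_\m .
$$
With $y_k=\sqrt\eps\,x_k$, their components in the basis $\{e_i\}$ are
\begin{equation}\label{components}
\tau_{ijk}=\frac{c_{ijk}}{\sqrt{x_ix_jx_k}},\qquad \mu_{ij}^k=c_{ijk}\sqrt{\frac{\eps x_k}{x_ix_j}}=y_k\,\tau_{ijk}.
\end{equation}

\begin{lemma}\label{semistable}
Along an almost minimizing sequence, $\tau_\nu$ and $\mu_\nu$ are bounded. Let $\hat\tau$ and $\hat\mu$ be their limits along a subsequence. Let $\psi$ be an invariant symmetric endomorphism of $\m$, with a $Q$-orthonormal eigenbasis $\{f_a\}$ and eigenvalues $\psi_a$, such that
\begin{equation}\label{weights}
\begin{aligned}
\hat\tau(f_a,f_b,f_c)\ne0\ &\Longrightarrow\ \psi_a+\psi_b+\psi_c\ge0,\\
Q(\hat\mu(f_a,f_b),f_c)\ne0\ &\Longrightarrow\ \psi_a+\psi_b-\psi_c\ge0 .
\end{aligned}
\end{equation}
Then $\tr\psi\ge0$.
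\end{lemma}

\begin{proof}
We have
$$
K\ge W_\eps(g)-W_\eps(2g)\ge\tfrac12\big(|\tau|_g^2+\eps N(g)\big)-n\log2 ,
$$
which bounds $\tau_\nu$ and $\mu_\nu$. For fixed $s>0$, the metric $g_\nu^s=g_\nu^{1/2}e^{s\psi}g_\nu^{1/2}$ belongs to $\MM$. Moreover, $W_{\eps_\nu}(g_\nu^s)-W_{\eps_\nu}(g_\nu)$ converges to
\begin{multline*}
s\tr\psi+\frac16\sum\big(e^{-s(\psi_a+\psi_b+\psi_c)}-1\big)\hat\tau(f_a,f_b,f_c)^2\\
+\frac14\sum\big(e^{-s(\psi_a+\psi_b-\psi_c)}-1\big)Q(\hat\mu(f_a,f_b),f_c)^2 .
\end{multline*}
This limit is at least $-K$, and by \eqref{weights} it is at most $s\tr\psi$. Now let $s\to\infty$.
\end{proof}

The next result is the core of the paper.

\begin{proposition}\label{key}
Along an almost minimizing sequence, $\eps/x_{\min}\to0$.
\end{proposition}

\begin{proof}
Suppose not. Passing to a subsequence, we may assume that the set
$$
I=\{i:\ x_i/\eps\text{ is bounded}\}
$$
is nonempty, and that $x_j/\eps\to\infty$ for $j\notin I$. Let $\s$ be the span of $\{\hat e_i\}_{i\in I}$. We will prove that $\s$ is a symmetric subspace which violates \eqref{star}.

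\smallskip
\emph{Step 1: the $y_k$ are bounded.} Assume that $y_{\max}=\sqrt\eps\,x_{\max}\to\infty$. Let $L$ be the set of indices $k$ for which $y_k/y_{\max}$ has a positive limit. By \eqref{components}, $\hat\tau_{ijk}=0$ if $k\in L$.

Suppose that $\hat\mu_{ij}^k\neq0$ with $i\in L$. Since $\mu_{ij}^k=(y_k/y_i)\,\mu_{jk}^i$, we have $k\in L$. Also $j\notin L$, because otherwise $(\mu_{ij}^k)^2=O(\eps/x_{\max})\to0$. So the endomorphism equal to $-1$ on $\hat e_k$ for $k\in L$, and to $0$ on the other basis vectors, satisfies \eqref{weights}. Its trace is negative, which contradicts Lemma~\ref{semistable}.

\smallskip
\emph{Step 2: normalization.} Let $P$ be the set of indices $k$ for which $y_k$ has a positive limit. It is disjoint from $I$. Replace $x_k$ by $\eps^{-1/2}$ for all $k\in P$. This multiplies each term of $|\tau|^2$ and $\eps N$, as well as $\det g$, by a factor bounded above and away from zero. These terms are bounded, so the new sequence is again almost minimizing, with the same set $I$. Thus we may assume that
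$$
y_k=1\quad(k\in P),\qquad y_k\to0\quad(k\notin P).
$$
Let $\cf$ be the span of $\{\hat e_k\}_{k\in P}$, and let $J$ be the set of indices outside $I\cup P$. By \eqref{components}, $\hat\mu$ takes values in $\cf$, and
\begin{equation}\label{mutau}
Q(\hat\mu(X,Y),Z)=\hat\tau(X,Y,Z)\qquad\text{for }Z\in\cf .
\end{equation}

If $i\in I$ and $j\notin P$, then $c_{ijk}^2=\tau_{ijk}^2\,(x_i/\eps)\,y_jy_k\to0$ for every $k$. Hence $[\s,\s]\subset\h$, and $\p:=\p(\s)$ is contained in $\cf$. If $j\notin I$ and $k,m\in P$, then $\tau_{jkm}^2=c_{jkm}^2\,\eps/x_j\to0$. Hence
\begin{equation}\label{vanish1}
\hat\tau(\s^\perp,\cf,\cf)=0,
\end{equation}
where $\s^\perp$ is the orthogonal complement of $\s$ in $\m$.

\smallskip
\emph{Step 3: $\hat\tau(\s^\perp,\s^\perp,\p)=0$.} By \eqref{vanish1}, it is enough to consider $\hat\tau(\hat e_j,\hat e_l,\cdot)$ with $j,l\in J$. The vectors
$$
w_\nu=\frac{\eps^{1/4}}{\sqrt{x_jx_l}}\,[e_j,e_l]_\m=\sum_k\sqrt{y_k}\,\tau_{jlk}\,e_k
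$$
converge to $w=\sum_{k\in P}\hat\tau_{jlk}\,\hat e_k$, and we must show that $w\perp\p$. Take $i\in I$ and $m\in P$, and pair the Jacobi identity
$$
[e_i,[e_j,e_l]]=[[e_i,e_j],e_l]+[e_j,[e_i,e_l]]
$$
with $e_m$. For large $\nu$, the eigenvalue $x_i$ differs from $x_j$, $x_l$ and $x_m$. So $[e_i,e_j]_\h=[e_i,e_l]_\h=0$ by \eqref{hpart}, and $[e_i,\h]\perp e_m$. Only the $\m$-components of the inner brackets contribute, and, as $y_m=1$, we obtain
$$
Q([e_i,w_\nu],e_m)=\sqrt{x_i/\eps}\ \sum_k y_k\big(\tau_{ijk}\tau_{klm}+\tau_{ilk}\tau_{jkm}\big).
$$
The terms with $k\notin P$ tend to zero because $y_k\to0$. Those with $k\in P$ tend to zero by \eqref{vanish1}. Thus $[\s,w]_\m$ is orthogonal to $\cf$. It is also contained in $\p\subset\cf$, so it vanishes. By the skew-symmetry of $\tau$, this means that $w\perp[\s,\m]_\m=\p$.

\smallskip
\emph{Step 4.} Let $\psi$ be equal to $2$ on $\s$, to $-1$ on $\p$, and to $0$ on $(\s\oplus\p)^\perp$. We check \eqref{weights}.

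A component of $\hat\tau$ with an argument in $\s$ has weight at least $2-1-1=0$. By Step~3, a nonzero component with no argument in $\s$ has no argument in $\p$, and so has weight $0$.

Now let $Q(\hat\mu(f_a,f_b),f_c)\ne0$. Then $f_c\notin\s$, so $\psi_c\le0$. If one of $f_a,f_b$ lies in $\p$, then the other lies in $\s$, by \eqref{mutau} and \eqref{vanish1}. In all cases $\psi_a+\psi_b\ge0$, as required.

Lemma~\ref{semistable} gives $2\dim\s-\dim\p=\tr\psi\ge0$, which contradicts \eqref{star}.
\end{proof}

\subsection{$\nabla$-Einstein homogeneous spaces}

\begin{theorem}\label{main}
Let $G$ be semisimple and $H$ compact, and assume that $\dim[\s,\m]_\m>2\dim\s$ for every symmetric subspace $\s$. Then $\tau\ne0$, and for every sufficiently large $t$ there is a $G$-invariant metric $g_t$ on $G/H$ whose metric connection $\nabla$ with torsion $t\tau$ satisfies
$$
\Sym(\Ric^\nabla)=-g_t .
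$$
\end{theorem}

\begin{proof}
We saw in Lemma~\ref{proper} that $\tau$ has no kernel, and that
$$
\mathcal U_\eps=\{g\in\MM:\ W_\eps(g)\le\min W_\eps+1\}
$$
is compact. For all small $\eps$ we have $\eps/x_{\min}<1/n$ on $\mathcal U_\eps$, since otherwise some almost minimizing sequence would contradict Proposition~\ref{key}. By \eqref{scal}, the function
$$
\Phi_\eps(g)=\eps\,\scal(g)-|\tau|_g^2-\log\det g
$$
then satisfies $|\Phi_\eps+W_\eps|<\frac12$ on $\mathcal U_\eps$. So $\Phi_\eps$ is greater than $-\min W_\eps-\frac12$ at a minimum point of $W_\eps$, and smaller than this number on the boundary of $\mathcal U_\eps$. It therefore has a local maximum $g$ in the interior.

By Lemma~\ref{variational}, the $g$-metric connection with torsion $\sqrt{2/\eps}\,\tau$ satisfies $\Sym(\Ric^\nabla)=-g/\eps$. With respect to the metric $g_t=g/\eps$, the same connection has torsion $3$-form $t\tau$, where $t=\sqrt2\,\eps^{-3/2}$.
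\end{proof}

Together with Proposition~\ref{cox}, this gives a criterion which does not depend on the way $H$ is embedded in $G$.

\begin{corollary}\label{corcox}
If $\cmin(\g)>4\,\cmax(\h)+6$, then $G/H$ carries invariant metrics and invariant connections with nonzero torsion which are Einstein with skew-torsion.
\end{corollary}

\begin{example}
The corollary applies to $\SU(m)/H$ and to $\mathrm{SL}(m,\R)/H$ whenever $m>4\,\cmax(\h)+6$. In the second case the space is noncompact, has finite fundamental group and is not contractible. So it has no invariant Einstein metric, by \cite{AK,BL} and Myers' theorem.
\end{example}

\section{Ricci-flat connections}

In this section $G$ is compact.

\subsection{Spaces whose symmetric subspaces are abelian}

We consider the function $F=\scal-|\tau|^2$ on $\MM$. By \eqref{casimir} we have $1=2\kappa_i+\sum_{j,k}c_{ijk}^2$. Inserting this in \eqref{scal} and symmetrizing, we get
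\begin{equation}\label{F}
F(g)=\sum_i\frac{\kappa_i}{x_i}+\frac1{12}\sum_{i,j,k}c_{ijk}^2\,f(x_i,x_j,x_k),
\end{equation}
where $f$ is the symmetric function
$$
f(x,y,z)=\frac{2(xy+yz+zx)-x^2-y^2-z^2-2}{xyz}=\frac4z-\frac{2+(z-x-y)^2}{xyz}.
$$
The second expression yields the following properties.
\begin{itemize}
\item[(a)] If $w=\max\{x,y,z\}$, then $f\le4/w-2/w^3<3$.
\item[(b)] If $x,y\le\frac14$, then $f\le-1/(xy)$. Indeed, in this case $(z-x-y)^2\ge z-\frac34$.
\item[(c)] We have $f\to-\infty$ if one variable tends to $0$ while the others stay bounded. The same holds if one variable tends to $\infty$ while the others have finite positive limits.
\end{itemize}

Let $\m'\subset\m$ be an invariant subspace such that $\h\oplus\m'$ is a subalgebra, and let $g'$ be an invariant inner product on $\m'$. We write $F'(g')$ for the expression \eqref{F} with all indices restricted to $\m'$. It is zero if $\m'=0$.

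\begin{lemma}\label{extension}
If $\m'\ne\m$, then $F'(g')<\sup_\MM F$. In particular, $\sup_\MM F>0$.
\end{lemma}

\begin{proof}
Extend $g'$ by $xQ$ on the orthogonal complement of $\m'$, and use Greek indices for this complement and Latin indices for $\m'$. Then $c_{ij\alpha}=0$. As $x\to\infty$, we have $f(x,x,x)=3/x+O(x^{-2})$ and $f(x_i,x,x)=4/x+O(x^{-2})$. So the value of $F$ at the extended metric is
$$
F'(g')+\frac1x\Big(\sum_\alpha\kappa_\alpha+\frac14\sum c_{\alpha\beta\gamma}^2+\sum c_{i\beta\gamma}^2\Big)+O(x^{-2}).
$$
The coefficient of $1/x$ is positive by \eqref{casimir}.
\end{proof}

\begin{theorem}\label{flat1}
Let $G$ be compact and semisimple, and assume that every symmetric subspace is abelian. Then $\tau\ne0$, and there is $\lambda_0>0$ with the following property. For every $\lambda\in(-\lambda_0,\lambda_0)$, and in particular for $\lambda=0$, there is an invariant metric $g$ on $G/H$ whose metric connection with torsion $\sqrt2\,\tau$ satisfies $\Sym(\Ric^\nabla)=\lambda g$.
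\end{theorem}

\begin{proof}
If $\tau=0$, then $\m$ is symmetric, hence abelian, and hence central by Lemma~\ref{geometry}. This is impossible. Let $g_\nu$ be a sequence with $F(g_\nu)\to\sup F\in(0,\infty]$. We claim that it has a subsequence which converges in $\MM$. We may assume that $F(g_\nu)\geq0$ and that the $\kappa_i$ do not depend on $\nu$.

First we show that $x_i$ stays away from $0$ when $\kappa_i>0$. Otherwise $y=\min\{x_i:\kappa_i>0\}$ tends to $0$. Every term of \eqref{F} is bounded above by a constant times $1/y$, by (a). Since $F\ge0$, every term is also $O(1/y)$ in absolute value. Let $I$ be the set of indices for which $x_i/y$ is bounded. For $i,j\in I$ and any $k$, property (b) gives $c_{ijk}^2=O(x_ix_j/y)\to0$. So $\{\hat e_i\}_{i\in I}$ spans a symmetric subspace. It contains a vector with $\kappa_i>0$, so by Lemma~\ref{geometry} it is not abelian. This contradicts the hypothesis.

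It follows that all terms of \eqref{F} are bounded above, and hence bounded. Let $J$ be the set of indices for which $x_i$ has a finite positive limit. Let $\m'$ be the span of $\{\hat e_i\}_{i\in J}$, and let $g'$ be the limit inner product on $\m'$. By (c), $\hat c_{ijk}=0$ if $i,j\in J$ and $k\notin J$. Thus $\h\oplus\m'$ is a subalgebra. For $i\notin J$ we have $\kappa_i/x_i\to0$. By (a) and (c), the terms $c_{ijk}^2f$ with an index outside $J$ have nonpositive upper limit. Therefore $\sup F\le F'(g')$, and Lemma~\ref{extension} forces $\m'=\m$. This proves the claim.

Consequently, $\sup F$ is finite and attained, and the set $\{F\ge\sup F-\eta\}$ is compact for some $\eta>0$. If $|\lambda|$ is small, the maximum of $F+\lambda\log\det$ on this set lies in its interior. Lemma~\ref{variational} finishes the proof.
\end{proof}

\begin{example}
(i) For $\mathbb S^{2m+1}=\SU(m+1)/\SU(m)$ with $m\ge2$, the only symmetric subspace is the Hopf direction. It is abelian and $\dim\p(\s)=2m>2$, so Theorems~\ref{main} and~\ref{flat1} both apply. The absence of nontrivial solutions in \cite{DGP} for $m\neq1,3$ is thus due to the choice of the round metric; compare \cite{DGP2}.

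(ii) Let $H=\SU(2)$ be the maximal subgroup of $\mathrm{Sp}(2)\subset\SU(4)$ acting irreducibly on $\C^4$. The space $\SU(4)/H$ has no invariant Einstein metric \cite{WZ}. Here $\m$ is the sum of two irreducible modules of real type, of dimensions $7$ and $5$, and there is no symmetric subspace. By Theorem~\ref{flat1} and Remark~\ref{skewpart}, this space has invariant connections with skew-torsion and $\Ric^\nabla=\lambda g$ for $\lambda$ positive, zero and negative.

(iii) For the Stiefel manifold $\SO(m)/\SO(m-k)$ with $2\le k\le m-2$, take $\Gamma=\Ad(\mathrm O(k)\times\mathrm O(m-k))$. The proper nonzero invariant subspaces of $\m$ are $\mathfrak{so}(k)$ and $\R^k\otimes\R^{m-k}$. The only symmetric subspace which can occur is $\mathfrak{so}(2)$, so Theorem~\ref{flat1} applies.
\end{example}

\subsection{Spaces with small isotropy}

We now allow arbitrary symmetric subspaces, and we make the skew-symmetric part of the Ricci tensor vanish too. For this we correct $\tau$ by an exact form. All norms in this subsection are operator norms with respect to $Q$. The point is that the estimates do not depend on the dimension.

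\begin{theorem}\label{flat2}
Let $G$ be compact and semisimple, and let $\lambda\in\R$. If $\|C\|+|\lambda|\le\frac1{200}$, then there are an invariant metric $g$ and an invariant $2$-form $b$ on $G/H$ such that $T=\tau+db\ne0$, and the metric connection with torsion $T$ satisfies
$$
\Ric^\nabla=\lambda g .
$$
\end{theorem}

\begin{proof}
Write $g=1+a$ and $b=Q(\beta\,\cdot,\cdot)$, where $a$ is symmetric, $\beta$ is skew-symmetric, and both are invariant. We take $\|a\|,\|\beta\|\le r=\frac1{40}$. Define $\gamma\colon\m\to\m\otimes\m$ by $\gamma X=\sum_{j,k}\tau(X,e_j,e_k)\,e_j\otimes e_k$. By \eqref{casimir}, $\gamma^*\gamma=1-2C$, so $\|\gamma\|\le1$. Since
$$
db(X,Y,Z)=\tau(\beta X,Y,Z)+\tau(X,\beta Y,Z)+\tau(X,Y,\beta Z),
$$
the map associated with $T$ in the same way is
$$
\gamma_T=\gamma(1+\beta)-(\beta\otimes1+1\otimes\beta)\gamma .
$$
Thus $\|\gamma_T-\gamma\|\le3r<\|\gamma\|$, and $T\ne0$.

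By \eqref{ricci} and \cite[7.38]{Be}, the tensor $\Sym(\Ric^\nabla)$ corresponds under $Q$ to the endomorphism
$$
E=\tfrac12-\tfrac12\gamma^*(g^{-1}\otimes g)\gamma+\tfrac14\,g\,\gamma^*(g^{-1}\otimes g^{-1})\gamma\,g-\tfrac14\gamma_T^*(g^{-1}\otimes g^{-1})\gamma_T .
$$
For every invariant $2$-form $b'=Q(\beta'\cdot,\cdot)$, the functions $\langle\delta T,b'\rangle_g$ and $\langle T,db'\rangle_g$ are constant on $M$, and hence equal. So
\begin{equation}\label{codiff}
\langle\delta T,b'\rangle_g=\langle T,db'\rangle_g=\tfrac12\tr(\beta'^*D),\qquad D=\gamma^*(g^{-1}\otimes g^{-1})\gamma_T\,g^{-1}.
\end{equation}
We therefore have to solve $E=\lambda g$ and $\Skew(D)=0$.

We first compute one of the linear terms. Put $v=\sum_j[e_j,\beta e_j]$, which is fixed by $\Gamma$, and define $\rho$ by $Q(\rho X,Y)=Q([X,Y],v)$. The corresponding invariant $2$-form on $M$ is closed, because its pullback to $G$ is exact. The expression $\sum_jQ([X,e_j],[Y,\beta e_j])$ is skew-symmetric in $X$ and $Y$. By the Jacobi identity it equals
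$$
\tfrac12\sum_jQ([[X,Y],e_j],\beta e_j)=\tfrac12Q(\rho X,Y).
$$
The $\h$-components of the two brackets contribute $Q(C\beta X,Y)$ to it. The $\m$-components contribute $Q(\gamma^*(\beta\otimes1)\gamma X,Y)$. Hence
\begin{equation}\label{jacobi}
\gamma^*(\beta\otimes1+1\otimes\beta)\gamma=\rho-2C\beta .
\end{equation}

Now expand $E$ and $D$ as power series in $(a,\beta)$. Use \eqref{jacobi}, the equality $\gamma^*(a\otimes1)\gamma=\gamma^*(1\otimes a)\gamma$, and the fact that $C$ commutes with $a$ and $\beta$. The result is
$$
E=C+\tfrac12(1-2C)a+R_1,\qquad \Skew(D)=\beta-\rho+R_2,
$$
where $R_1$ and $R_2$ collect the terms of degree at least two. They are invariant and depend continuously on $(a,\beta)$; the first is symmetric and the second skew-symmetric. As $\|\gamma\|\le1$, their norms are bounded by the terms of degree at least two in the Taylor series of
$$
\frac12\,\frac{1+r}{1-r}+\frac14\Big(\frac{1+r}{1-r}\Big)^2+\frac14\Big(\frac{1+3r}{1-r}\Big)^2\qquad\text{and}\qquad\frac{1+3r}{(1-r)^3},
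$$
respectively. For $r=\frac1{40}$ this gives $\|R_1\|\le10r^2=r/4$ and $\|R_2\|\le20r^2=r/2$.

Consider the continuous map
$$
(a,\beta)\longmapsto\big(2Ca-2C+2\lambda(1+a)-2R_1,\ -R_2\big).
$$
Its first component has norm at most $2(\|C\|+|\lambda|)(1+r)+r/2<r$. So it maps the compact convex set of our pairs $(a,\beta)$ into itself, and by Brouwer's theorem it has a fixed point. At that point $E=\lambda g$ and $\Skew(D)=-\rho$. Finally, we apply \eqref{codiff} with $\beta'=\rho$. Since the corresponding form is closed,
$$
0=\tr(\rho^*D)=-\tr(\rho^*\rho).
$$
Hence $\Skew(D)=0$, and $\delta T=0$.
\end{proof}

By Proposition~\ref{casbound}, we obtain the following consequence. We have made no attempt to optimize the constant.

\begin{corollary}\label{corflat}
Let $G$ be compact and semisimple. If $\cmin(\g)\ge400\,(\cmax(\h)+1)$, then $G/H$ carries an invariant metric and an invariant metric connection with nonzero skew-torsion such that $\Ric^\nabla=0$. For a given $\h$, this condition excludes only finitely many simple Lie algebras $\g$.
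\end{corollary}

By the theorem of Cartan and Schouten (see \cite{AFr}), these connections are not flat unless $M$ is locally a product of Lie groups and $7$-spheres.

\section{Spaces without invariant Einstein connections}

Torsion does not remove every obstruction. The following examples are of the kind used by Wang and Ziller \cite{WZ} in the torsion-free case. They show that the constant $2$ in \eqref{star} cannot be replaced by a smaller one.

\begin{theorem}\label{sharp}
Let $a\ge5$, $G=\SO(2a)$ and $H=\SO(a)\UU(1)\subset\UU(a)$. There are no $G$-invariant metric and $G$-invariant $3$-form on $G/H$, zero or not, for which \eqref{einstein} holds. The space has exactly one symmetric subspace $\s$, and
$$
\dim\p(\s)=\frac{2a}{a+2}\,\dim\s .
$$
\end{theorem}

\begin{proof}
Take $\Gamma=\Ad(H)$. We have $\m=\s\oplus\p$, where $\mathfrak u(a)=\h\oplus\s$ and $\p\cong\Lambda^2\C^a$. These modules are irreducible and inequivalent, of dimensions
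$$
d_1=\tfrac12(a-1)(a+2),\qquad d_2=a(a-1).
$$
Moreover, $[\s,\s]\subset\h$, $[\p,\p]=\mathfrak u(a)$ and $[\s,\m]_\m=\p$. This gives the last assertion.

An invariant metric is $x_1Q$ on $\s$ and $x_2Q$ on $\p$. The Killing form of $\mathfrak{su}(a)$ is $c$ times the restriction of $B$, where $c=a/(2a-2)$. So \eqref{scal} becomes
$$
\scal=\frac{c\,d_1}{2x_1}+\frac{d_2}{2x_2}-\frac{(1-c)\,d_1x_1}{4x_2^2}.
$$
The Ricci eigenvalues are given by $d_ir_i=-x_i\,\partial\,\scal/\partial x_i$. Normalizing $x_2=1$, we find
$$
r_1-r_2=\frac c{2x_1}+\frac{1-c}4\Big(1+\frac{2d_1}{d_2}\Big)x_1-\frac12\ \ge\ \frac12\sqrt{2c(1-c)\Big(1+\frac{2d_1}{d_2}\Big)}-\frac12 .
$$
The radicand equals $(a-2)(a+1)/(a-1)^2$, which is greater than $1$. Thus $r_1>r_2$ for every invariant metric.

Let $T$ be an invariant $3$-form. The scalar matrix $\mathbf i\in H$ acts by $1$ on $\s$ and by $-1$ on $\p$, so the components of $T$ with an odd number of arguments in $\p$ vanish. The restriction of $T$ to $\s$ also vanishes, since it is an invariant, hence harmonic, $3$-form on the symmetric space $\SU(a)/\SO(a)$, which has $b_3=0$. So $T\in\s^*\otimes\Lambda^2\p^*$.

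If $q\geq0$ is the trace of $S_T$ on $\s$, then its trace on $\p$ is $2q$. The two eigenvalues of $\Sym(\Ric^\nabla)$ therefore differ by
$$
r_1-r_2+\frac q4\Big(\frac2{d_2}-\frac1{d_1}\Big).
$$
This number is positive, because $d_2<2d_1$.
\end{proof}

\section*{Appendix}

The table lists the existence and non-existence results of the paper. The group $G$ is always semisimple and $H$ is compact.

\medskip
\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabularx}{\textwidth}{|l|X|l|X|l|}
\hline
$G$ & Hypothesis & Torsion & Conclusion & Result\\
\hline\hline
any & condition \eqref{star} & $t\tau$, $t$ large & $\Sym(\Ric^\nabla)=-g$ & \ref{main}\\
\hline
any & $\cmin(\g)>4\,\cmax(\h)+6$ & $t\tau$, $t$ large & $\Sym(\Ric^\nabla)=-g$ & \ref{corcox}\\
\hline
compact & all symmetric subspaces abelian & $\sqrt2\,\tau$ & $\Sym(\Ric^\nabla)=\lambda g$, $|\lambda|$ small & \ref{flat1}\\
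\hline
compact & $\|C\|+|\lambda|\le1/200$ & $\tau+db$ & $\Ric^\nabla=\lambda g$ & \ref{flat2}\\
\hline
compact & $\cmin(\g)\ge400(\cmax(\h)+1)$ & $\tau+db$ & $\Ric^\nabla=0$ & \ref{corflat}\\
\hline
$\SO(2a)$ & $H=\SO(a)\UU(1)$, $a\ge5$ & any & no invariant solution & \ref{sharp}\\
\hline
\end{tabularx}
\end{center}

\begin{thebibliography}{99}

\bibitem{AF} I.~Agricola and A.~C.~Ferreira, \emph{Einstein manifolds with skew torsion}, Q. J. Math. \textbf{65} (2014), 717--741.

\bibitem{AFr} I.~Agricola and Th.~Friedrich, \emph{A note on flat metric connections with antisymmetric torsion}, Differential Geom. Appl. \textbf{28} (2010), 480--487.

\bibitem{AK} D.~V.~Alekseevskii and B.~N.~Kimel'fel'd, \emph{Structure of homogeneous Riemannian spaces with zero Ricci curvature}, Funct. Anal. Appl. \textbf{9} (1975), 97--102.

\bibitem{Be} A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

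\bibitem{Bo} C.~B\"ohm, \emph{Non-existence of homogeneous Einstein metrics}, Comment. Math. Helv. \textbf{80} (2005), 123--146.

\bibitem{BL} C.~B\"ohm and R.~A.~Lafuente, \emph{Non-compact Einstein manifolds with symmetry}, J. Amer. Math. Soc. \textbf{36} (2023), 591--651.

\bibitem{BWZ} C.~B\"ohm, M.~Wang and W.~Ziller, \emph{A variational approach for compact homogeneous Einstein manifolds}, Geom. Funct. Anal. \textbf{14} (2004), 681--733.

\bibitem{Bou} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem{Ch} I.~Chrysikos, \emph{Invariant connections with skew-torsion and $\nabla$-Einstein manifolds}, J. Lie Theory \textbf{26} (2016), 11--48.

\bibitem{CGW} I.~Chrysikos, C.~O'Cadiz Gustad and H.~Winther, \emph{Invariant connections and $\nabla$-Einstein structures on isotropy irreducible spaces}, arXiv:1607.06774.

\bibitem{DGP} C.~Draper, A.~Garv\'{\i}n and F.~J.~Palomo, \emph{Invariant affine connections on odd dimensional spheres}, arXiv:1503.08401.

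\bibitem{DGP2} C.~Draper, A.~Garv\'{\i}n and F.~J.~Palomo, \emph{Einstein with skew-torsion connections on Berger spheres}, J. Geom. Phys. \textbf{134} (2018).

\bibitem{DOP} C.~Draper, M.~Ortega and F.~J.~Palomo, \emph{Affine connections on $3$-Sasakian homogeneous manifolds}, arXiv:1801.10526.

\bibitem{GS} M.~Garcia-Fernandez and J.~Streets, \emph{Generalized Ricci flow}, University Lecture Series \textbf{76}, Amer. Math. Soc., 2021.

\bibitem{He} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem{La} J.~Lauret, \emph{Einstein solvmanifolds are standard}, Ann. of Math. \textbf{172} (2010), 1859--1877.

\bibitem{LW} J.~Lauret and C.~Will, \emph{Bismut Ricci flat generalized metrics on compact homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{376} (2023).

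\bibitem{No} K.~Nomizu, \emph{Invariant affine connections on homogeneous spaces}, Amer. J. Math. \textbf{76} (1954), 33--65.

\bibitem{PR} F.~Podest\`a and A.~Raffero, \emph{Bismut Ricci flat manifolds with symmetries}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{153} (2023).

\bibitem{PZ} A.~Pulemotov and W.~Ziller, \emph{On the variational properties of the prescribed Ricci curvature functional}, preprint, 2021.

\bibitem{WZ} M.~Wang and W.~Ziller, \emph{Existence and non-existence of homogeneous Einstein metrics}, Invent. Math. \textbf{84} (1986), 177--194.

\end{thebibliography}

\end{document}
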